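\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\T}{^\intercal}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bmin}{\beta_0^{\min}}

\begin{document}

\title{A Short Proof of LASSO Support Recovery for Single Index Models with Gaussian Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neykov, Liu and Cai showed that the least squares LASSO recovers the signed support of a sparse single index model (SIM) with Gaussian design from order $s\log(p-s)$ observations, under the irrepresentable condition. We give a short proof of their theorem. It rests on one observation: if the LASSO is fitted on a subspace containing the index vector, its residual is independent of the design in every orthogonal direction. The coordinate subspace of the support rules out false positives, and one hyperplane for each active coordinate gives the signs. The only random matrix estimate needed is the classical bound on the smallest singular value. The sample size condition keeps its constants, and the minimal signal condition loses one of its three terms. We also show that two details in the printed statement on support inclusion must be read as in its original proof.
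\end{abstract}

\section{Introduction}

When covariates outnumber observations, variables are often selected by the LASSO \citep{tibshirani}, even if there is little reason to believe that the response is linear in them. A standard setting in which to justify this practice is the \textit{single index model} (SIM)
\begin{equation}\label{SIM}
Y=f(X\T\beta_0,\varepsilon),\qquad X\sim\cN(0,\Sigma),\qquad \beta_0\T\Sigma\beta_0=1 .
\end{equation}
Here $\varepsilon$ is independent of $X$, the link $f$ is unknown, and $\beta_0\in\RR^p$ has $s$ nonzero entries. Given $n$ i.i.d.\ observations, with responses $\bY\in\RR^n$ and design matrix $\XX\in\RR^{n\times p}$, the LASSO with parameter $\lambda>0$ is
\begin{equation}\label{LASSO}
\widehat\beta\in\operatorname*{argmin}_{b\in\RR^p}F(b),\qquad F(b)=\frac1{2n}\|\bY-\XX b\|_2^2+\lambda\|b\|_1 .
\end{equation}
\citet{NLC} proved that $\widehat\beta$ recovers the signed support of $c_0\beta_0$, where $c_0=\EE(YX\T\beta_0)$, under standard conditions and once the effective sample size
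$$
n_{p,s}=n/\{s\log(p-s)\}
$$
is large enough.

The difficulty is that $\bY-c_0\XX\beta_0$ depends on $\XX$, while the estimation error has to be controlled in each coordinate. The original proof expresses the error through the inverse sample Gram matrix. It then removes the dependence by resampling the design along $\beta_0$ and splitting the error into several terms. These are bounded using two applications of Woodbury's identity, the inverse Wishart law, a singular value decomposition and concentration on the sphere. The contribution of the penalty needs a further estimate, quoted from \citet{wainwright}.

In this paper we never invert the sample Gram matrix to prove the theorem. To study an active coordinate, we refit the LASSO on a hyperplane that \emph{contains} $\beta_0$. The response carries no information about the omitted direction, whatever the link. Adding the optimality inequalities of the two fits then controls the noise and the penalty together.

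\subsection{Overview of Related Work}

That least squares estimates a multiple of $\beta_0$ under (\ref{SIM}) goes back to \citet{brillinger} and \citet{liduan}. \citet{PV} and \citet{TAH} obtained $L_2$ guarantees for the LASSO in this model, by splitting the design into its components along and orthogonal to $\beta_0$. We use that splitting too, and our $L_2$ bound is a simple instance of the argument of \citet{PV}. \citet{bellec} studies individual coordinates of regularized estimators in SIMs when $p/n$ is bounded. The theorem of \citet{NLC} remains in use, for example as a screening step in \citet{xu}. We know of no proof of it other than the original one.

For the linear model, support recovery under Gaussian designs was established by \citet{wainwright}; see also \citet{dossal}. Our treatment of the inactive coordinates is Wainwright's primal dual witness argument, which \citet{NLC} also follow, with a more direct bound on the residual.

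Our treatment of the active coordinates is a leave-one-out argument, a method developed for regression by \citet{elkaroui}, among others. The closest precedents are \citet{JM} and \citet[Lemma 6.1]{HS}, who compare the LASSO in a linear model with a fit that omits one column. The former also exploit the independence of $\XX\Sigma^{-1}e_j$ from the remaining columns. \citet[Theorem 5.1]{BZ} obtain an $L_\infty$ bound in the linear model by Gaussian interpolation. In a SIM, omitting an active column does not create independence, because the response depends on that column nonlinearly. What we add is the choice of a tilted hyperplane through $\beta_0$, and the observation that this reduces sign consistency to a few lines.

\subsection{Organization}

Section \ref{sec:main} states the theorem and compares it with the printed version. Section \ref{sec:proof} proves it, and Section \ref{sec:disc} contains closing remarks. The three short lemmas used in the proof are proved in Appendices \ref{app:aux} and \ref{app:lasso}. Appendix \ref{app:ex} gives two counterexamples and is not part of the proof.

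\section{Main Results}\label{sec:main}

\subsection{Preliminary and Notation}

Let $S(b)$ and $S_\pm(b)$ be the support and the signed support of $b$. Put $S=S(\beta_0)$ and $\bmin=\min_{j\in S}|\beta_{0j}|$. We write $\RR^S$ for the subspace of vectors in $\RR^p$ that vanish outside $S$, and identify it with $\RR^s$ when convenient. The Euclidean inner product is $\ip{\cdot}{\cdot}$, and $\ip{a}{b}_\Sigma=a\T\Sigma b$, $\|b\|_\Sigma^2=b\T\Sigma b$. The norm $\|M\|_{\infty,\infty}$ is the largest absolute row sum of $M$. Set
$$
L=\log(p-s),\qquad K=\|\Sigma_{S,S}^{-1}\|_{\infty,\infty},\qquad
D=\max_{j\notin S}\big(\Sigma_{jj}-\Sigma_{j,S}\Sigma_{S,S}^{-1}\Sigma_{S,j}\big),
$$
and let $\mu$ be the smallest eigenvalue of $\Sigma_{S,S}$. Since $K$ dominates the spectral radius of $\Sigma_{S,S}^{-1}$,
\begin{equation}\label{norms}
1/\mu\le K,\qquad\text{and}\qquad \|b\|_1\le\sqrt{s/\mu}\,\|b\|_\Sigma\quad\text{for } b\in\RR^S .
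\end{equation}
Let $\sigma^2=\EE Y^2$, $\xi^2=\EE(Y-c_0X\T\beta_0)^2=\sigma^2-c_0^2$ and $w=\bY-c_0\XX\beta_0$. Following \citet{NLC}, we assume throughout that $|c_0|$ is bounded away from zero and that $s<p-p^\iota$ for a fixed $\iota\in(0,1)$. In particular $p\ge3$ and $L\ge\iota\log p$.

The SIM enters only through the next lemma.

\begin{lemma}\label{lem:indep}
Let $H\subseteq\RR^p$ be a fixed subspace containing $\beta_0$, and let $v$ be a fixed vector that is $\Sigma$-orthogonal to $H$. If $q\in\RR^n$ is a function of $\bY$ and $(\XX b)_{b\in H}$, then for $t>0$
$$
\PP\big(|\ip{q}{\XX v}|>t\|q\|_2\|v\|_\Sigma\big)\le2e^{-t^2/2}.
$$
Moreover $\EE\{(Y-c_0X\T\beta_0)X\}=0$.
\end{lemma}

\subsection[LASSO with General Covariance]{LASSO with General $\Sigma$}

For a subspace $H\subseteq\RR^S$, let $\beta_H$ minimize $F$ over $H$, and let $r_H=\bY-\XX\beta_H$. By strict convexity of the squared loss, $r_H$ does not depend on the choice of minimizer. It is a function of $\bY$ and $(\XX b)_{b\in H}$, and $F(\beta_H)\le F(0)$ gives $\|r_H\|_2\le\|\bY\|_2$. Comparing $\beta_H$ with $\beta_H+t(b-\beta_H)$, using convexity of $\|\cdot\|_1$ and letting $t\downarrow0$ gives the optimality inequality
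\begin{equation}\label{VI}
\ip{r_H}{\XX(b-\beta_H)}\le n\lambda\big(\|b\|_1-\|\beta_H\|_1\big)\qquad\text{for all } b\in H .
\end{equation}
When $H=\RR^S$ we write $\check\beta$ and $r$ for $\beta_H$ and $r_H$. In this case the choice $b=\check\beta\pm u$ yields
\begin{equation}\label{dual}
|\ip{r}{\XX u}|\le n\lambda\|u\|_1\qquad\text{for all } u\in\RR^S .
\end{equation}

The assumptions are those of \citet{NLC}, except that we need no upper bound on the spectrum.

\begin{assumption}[Irrepresentable Condition]\label{as:irr}
$\|\Sigma_{S^c,S}\Sigma_{S,S}^{-1}\|_{\infty,\infty}\le1-\kappa$ for some $\kappa>0$.
\end{assumption}
\begin{assumption}[Spectrum]\label{as:spec}
$\mu\ge\lambda_{\min}>0$.
\end{assumption}
\begin{assumption}[Fourth Moment]\label{as:mom}
$\EE Y^4$ is bounded uniformly in $(n,p,s)$.
\end{assumption}

The constants in $O(\cdot)$ depend only on the bounds on $\EE Y^4$ and $1/|c_0|$.

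\begin{theorem}\label{thm:main}
Let (\ref{SIM}) and Assumptions \ref{as:irr}--\ref{as:mom} hold, and suppose that
\begin{equation}\label{size}
n_{p,s}\ge\frac{4D}{\kappa^2}\Big(\frac4{\lambda_{\min}}+\frac{\xi^2+1}{\lambda^2s}\Big).
\end{equation}
\begin{itemize}
\item[i.] If $n\ge16s$, then with probability at least $1-O\{(p-s)^{-1}+n^{-1}\}$ the solution $\widehat\beta$ is unique and $S(\widehat\beta)\subseteq S(c_0\beta_0)$.
\item[ii.] If
\begin{equation}\label{signal}
|c_0|\,\bmin\ge16K\lambda+64\sigma\sqrt{\frac{K\log p}{n}},
\end{equation}
then necessarily $n\ge16s\log p$, and with probability at least $1-O\{(p-s)^{-1}+s/n\}$ the solution $\widehat\beta$ is unique and $S_\pm(\widehat\beta)=S_\pm(c_0\beta_0)$.
\end{itemize}
\end{theorem}

Part ii contains the second part of the theorem of \citet{NLC}, which we now state. Their extra hypothesis that $n_{p,s}$ be bounded below is not needed, and $\Upsilon_1$ may be zero.

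\begin{corollary}\label{cor}
Let $A=\|\Sigma_{S,S}^{-1/2}\|_{\infty,\infty}$ and $\rho_\infty=A\|\Sigma_{S,S}^{1/2}\|_{\infty,\infty}$. Take $\Upsilon_0=16/|c_0|$, $\Upsilon_2=64\sigma/(|c_0|\sqrt\iota)$ and any $\Upsilon_1\ge0$. Under (\ref{SIM}), Assumptions \ref{as:irr}--\ref{as:mom} and (\ref{size}), if
$$
\bmin\ge\Upsilon_0A^2\lambda+\Big[\Upsilon_1\rho_\infty\sqrt{\frac{s}{nL}}\,\|\beta_0\|_\infty+\frac{\Upsilon_2A}{\sqrt s}\Big]n_{p,s}^{-1/2},
$$
then $S_\pm(\widehat\beta)=S_\pm(c_0\beta_0)$ with probability at least $1-O\{e^{-(s\wedge L)}+(\log p)^{-1}+n^{-1}\}$.
\end{corollary}

Indeed, $K\le A^2$ and $(s\,n_{p,s})^{-1/2}=\sqrt{L/n}\ge\sqrt{\iota\log p/n}$, so (\ref{signal}) holds. Also $(p-s)^{-1}\le e^{-(s\wedge L)}$ and $s/n\le(\log p)^{-1}$.

\begin{remark}\label{rem:printed}
Part i is what \citet{NLC} prove in their first part, with the same constants in (\ref{size}) and without their error term $e^{-\Omega(s)}$. Their printed statement differs from their proof in two details. It omits the condition $n\ge16s$, which the proof assumes in its variance bound. It also reports $p^{-1}$ where the proof's union bound gives $(p-s)^{-1}$.

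Neither detail matters in the usual regime: (\ref{size}) implies $n\ge16s$ as soon as $DL\ge\kappa^2\lambda_{\min}$, and $(p-s)^{-1}\le2/p$ when $s\le p/2$. Outside that regime the literal statement can fail on either count, as Appendix \ref{app:ex} shows. Remark \ref{rem:smalln} gives a version valid for all $n$ and $s$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Suppose $n\ge16s$; for part ii this is checked in Section \ref{sec:sign}. Let $\cE$ be the event that
\begin{equation}\label{event}
\|\XX b\|_2^2\ge\frac n4\|b\|_\Sigma^2\ \text{ for all } b\in\RR^S,\qquad \|w\|_2^2<n(\xi^2+1),\qquad \|\bY\|_2^2\le4n\sigma^2 .
\end{equation}
The matrix $\XX_{,S}\Sigma_{S,S}^{-1/2}$ is standard Gaussian, so by the singular value bound (Lemma \ref{lem:DS} with $t=\sqrt n/4$) the first condition fails with probability at most $e^{-n/32}$. Chebyshev's inequality handles the other two. Hence $\PP(\cE^c)=O(n^{-1})$. Define
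$$
h=\check\beta-c_0\beta_0,\qquad \tau=\lambda\sqrt{s/\mu},\qquad W=\max_{b\in\RR^S,\ \|b\|_\Sigma=1}n^{-1}\ip{w}{\XX b}.
$$
The usual basic inequality for the LASSO gives the following bounds.

\begin{lemma}\label{lem:basic}
On $\cE$ we have $\|r\|_2^2<n(\xi^2+1+4\tau^2)$ and $\|h\|_\Sigma\le4(W+\tau)$.
\end{lemma}

\subsection{Verifying Strict Dual Feasibility}\label{sec:dual}

For $j\notin S$ let $u_j=\Sigma_{S,S}^{-1}\Sigma_{S,j}\in\RR^S$ and $v_j=e_j-u_j$. Then $\|u_j\|_1\le1-\kappa$, $\|v_j\|_\Sigma^2\le D$, and $v_j$ is $\Sigma$-orthogonal to $\RR^S$. Apply Lemma \ref{lem:indep} with $H=\RR^S$, $q=r$ and $t=2\sqrt L$. Outside an event of probability $2/(p-s)$,
$$
|\ip{r}{\XX v_j}|\le2\sqrt{DL}\,\|r\|_2\qquad\text{for all } j\notin S .
$$
Since $\mu\ge\lambda_{\min}$, condition (\ref{size}) implies $4DL(\xi^2+1+4\tau^2)\le\kappa^2n\lambda^2$. So on $\cE$, Lemma \ref{lem:basic} makes the right side of the last display strictly smaller than $\kappa n\lambda$. By (\ref{dual}) we also have $|\ip{r}{\XX u_j}|\le(1-\kappa)n\lambda$. Therefore $|\ip{r}{\XX e_j}|<n\lambda$ for every $j\notin S$.

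Now take any $b\in\RR^p$. Expanding the square in $F$ and applying (\ref{VI}) to the part of $b$ supported on $S$ gives
$$
F(b)-F(\check\beta)\ge\frac1{2n}\|\XX(b-\check\beta)\|_2^2+\sum_{j\notin S}\Big(\lambda-\frac{|\ip{r}{\XX e_j}|}{n}\Big)|b_j| .
$$
The sum is positive if $b\notin\RR^S$. On $\cE$ the first term is positive if $b\in\RR^S$ and $b\ne\check\beta$. Thus $\check\beta$ is the unique solution of (\ref{LASSO}), which proves part i.

\subsection{Verifying Sign Consistency}\label{sec:sign}

Assume (\ref{signal}). By (\ref{norms}), $s\bmin\le\|\beta_0\|_1\le\sqrt{s/\mu}$. Hence $\bmin\le\sqrt{K/s}$ and $\tau\le K\lambda/\bmin$. Combined with (\ref{signal}), these bounds give
\begin{equation}\label{small}
\frac{s\log p}{n}\le\frac{c_0^2}{4096\,\sigma^2}\le\frac1{4096},\qquad \tau<\frac{|c_0|}{16}.
\end{equation}
In particular $n\ge16s\log p\ge16s$, and Section \ref{sec:dual} applies. It remains to show that $|h_j|<|c_0\beta_{0j}|$ for all $j\in S$. The key step is deterministic.

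\begin{lemma}\label{lem:plane}
Let $v\in\RR^S$ and $H=\{b\in\RR^S:\ip{v}{b}_\Sigma=0\}$. On $\cE$,
$$
|\ip{v}{\check\beta}_\Sigma|\le4\big(n^{-1}|\ip{r_H}{\XX v}|+\lambda\|v\|_1\big).
$$
\end{lemma}

For $j\in S$ we take $v=\Sigma_{S,S}^{-1}e_j-\beta_{0j}\beta_0\in\RR^S$, so that
\begin{equation}\label{functional}
\ip{v}{b}_\Sigma=b_j-\beta_{0j}\ip{\beta_0}{b}_\Sigma\qquad\text{for } b\in\RR^S .
\end{equation}
This vanishes at $b=\beta_0$, so $\beta_0\in H$. Furthermore
$$
\|v\|_\Sigma^2=(\Sigma_{S,S}^{-1})_{jj}-\beta_{0j}^2\le K,\qquad \lambda\|v\|_1\le K\lambda+\tau|\beta_{0j}| .
$$
Apply Lemma \ref{lem:indep} with $q=r_H$ and $t=2\sqrt{\log p}$. Outside an event of probability $2/p$, we have $|\ip{r_H}{\XX v}|\le2\sqrt{K\log p}\,\|r_H\|_2$ for all $s$ choices of $j$. On $\cE$ we also have $\|r_H\|_2\le\|\bY\|_2\le2\sigma\sqrt n$. Taking $b=h$ in (\ref{functional}) gives $h_j=\ip{v}{\check\beta}_\Sigma+\beta_{0j}\ip{\beta_0}{h}_\Sigma$, and $|\ip{\beta_0}{h}_\Sigma|\le\|h\|_\Sigma$. Lemmas \ref{lem:basic} and \ref{lem:plane} therefore yield
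\begin{equation}\label{coord}
|h_j|\le\Big(16\sigma\sqrt{\frac{K\log p}{n}}+4K\lambda\Big)+(8\tau+4W)|\beta_{0j}| .
\end{equation}

To bound $W$, let $b_1,\dots,b_s$ be a $\Sigma$-orthonormal basis of $\RR^S$, so that $W^2=n^{-2}\sum_k\ip{w}{\XX b_k}^2$. By Lemma \ref{lem:indep}, each $\ip{w}{\XX b_k}$ is a sum of $n$ i.i.d.\ centered terms. By Cauchy--Schwarz each term has variance at most $(3\EE w_1^4)^{1/2}=O(1)$. Thus $\EE W^2=O(s/n)$, and Markov's inequality gives $W\le|c_0|/16$ with probability $1-O(s/n)$.

By (\ref{signal}), the first bracket in (\ref{coord}) is at most $|c_0|\bmin/4$. By (\ref{small}) and the bound on $W$, we have $8\tau+4W<3|c_0|/4$. Hence $|h_j|<|c_0\beta_{0j}|$ for all $j\in S$. The excluded events have total probability $O\{(p-s)^{-1}+s/n\}$, and part ii follows. \qed

\section{Discussion}\label{sec:disc}

Both halves of the proof fit the LASSO on a subspace containing $\beta_0$ and test its residual against an independent Gaussian vector. Only the component of $\check\beta$ along $\beta_0$ escapes this argument. An error in that component merely rescales $\beta_0$, so a crude $L_2$ bound suffices for it. Small changes give two further statements.

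\begin{remark}
The term $s/n$ in part ii can be replaced by $n^{-1}$, with no assumption beyond four moments. Choose $b_1=\beta_0$. By Chebyshev's inequality, with probability $1-O(n^{-1})$ we have $n^{-2}\ip{w}{\XX b_1}^2\le c_0^2/512$ and $\|w\|_2^2\le2n\sigma^2$. By Lemma \ref{lem:indep} with $H=\operatorname{span}(\beta_0)$, with probability at least $1-2/p$ we have $\ip{w}{\XX b_k}^2\le4\|w\|_2^2\log p$ for all $k\ge2$. Then (\ref{small}) gives $W^2\le c_0^2/512+8\sigma^2s\log p/n\le c_0^2/256$.
\end{remark}

\begin{remark}\label{rem:smalln}
If $\xi^2$ is replaced by $\sigma^2$ in (\ref{size}), then for all $n$ and $s$ every solution of (\ref{LASSO}) is supported in $S$, with the probability stated in part i. It suffices to repeat Section \ref{sec:dual} with Lemma \ref{lem:basic} replaced by $\|r\|_2^2\le\|\bY\|_2^2<n(\sigma^2+1)$, which holds with probability $1-O(n^{-1})$.
\end{remark}

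The exact independence in Lemma \ref{lem:indep} is a Gaussian property. Other designs would need a substitute for it, whereas Lemmas \ref{lem:basic} and \ref{lem:plane} hold for any design satisfying (\ref{event}).

\appendix

\section{Auxiliary Lemmas}\label{app:aux}

The following classical bound is the only result we quote.

\begin{lemma}[\citealp{DS}, Theorem II.13]\label{lem:DS}
If an $n\times s$ matrix with $n\ge s$ has i.i.d.\ $\cN(0,1)$ entries, then for every $t>0$ its smallest singular value is at least $\sqrt n-\sqrt s-t$ with probability at least $1-e^{-t^2/2}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:indep}]
The vectors $\XX v$ and $(\XX b)_{b\in H}$ are jointly Gaussian and uncorrelated, hence independent. The errors $\varepsilon_i$ are independent of $\XX$, and $\bY$ is a function of these errors and $\XX\beta_0$. Since $\beta_0\in H$, the vector $\XX v\sim\cN(0,\|v\|_\Sigma^2I_n)$ is independent of $q$. Conditioning on $q$ gives the tail bound.

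Next, $\EE\{(Y-c_0X\T\beta_0)X\T b\}$ vanishes for $b=\beta_0$ by the definition of $c_0$. It vanishes for $b$ that is $\Sigma$-orthogonal to $\beta_0$ by the same independence. These vectors span $\RR^p$.
\end{proof}

\section{LASSO Support Recovery}\label{app:lasso}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
We have $w=r+\XX h$, and $|\ip{r}{\XX h}|\le n\tau\|h\|_\Sigma$ by (\ref{dual}) and (\ref{norms}). On $\cE$, therefore,
$$
\|r\|_2^2-\|w\|_2^2=-2\ip{r}{\XX h}-\|\XX h\|_2^2\le n\big(2\tau\|h\|_\Sigma-\tfrac14\|h\|_\Sigma^2\big)\le4n\tau^2
$$
and
$$
\tfrac n4\|h\|_\Sigma^2\le\|\XX h\|_2^2=\ip{w}{\XX h}-\ip{r}{\XX h}\le n(W+\tau)\|h\|_\Sigma .
$$
Together with $\|w\|_2^2<n(\xi^2+1)$, these give the two claims.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:plane}]
We may assume $\ip{v}{\check\beta}_\Sigma\ne0$. Put $t=\ip{v}{\check\beta}_\Sigma/\|v\|_\Sigma^2$, so that $\check\beta-tv\in H$, and put $d=\check\beta-\beta_H$. Apply (\ref{VI}) on $\RR^S$ with $b=\beta_H$, and on $H$ with $b=\check\beta-tv$:
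\begin{align*}
-\ip{r}{\XX d}&\le n\lambda\big(\|\beta_H\|_1-\|\check\beta\|_1\big),\\
\ip{r_H}{\XX d}-t\ip{r_H}{\XX v}&\le n\lambda\big(\|\check\beta-tv\|_1-\|\beta_H\|_1\big).
\end{align*}
Since $r_H-r=\XX d$, adding these and using the triangle inequality gives
$$
\|\XX d\|_2^2\le|t|\big(|\ip{r_H}{\XX v}|+n\lambda\|v\|_1\big).
$$
On the other hand $d-tv\in H$ is $\Sigma$-orthogonal to $v$, so on $\cE$
$$
\|\XX d\|_2^2\ge\tfrac n4\|d\|_\Sigma^2\ge\tfrac n4t^2\|v\|_\Sigma^2=\tfrac n4|t|\,|\ip{v}{\check\beta}_\Sigma| .
$$
Dividing by $n|t|/4$ completes the proof.
\end{proof}

\section{Counterexamples for Remark \ref{rem:printed}}\label{app:ex}

In both examples $\Sigma=\operatorname{diag}(I_s,DI_{p-s})$, the nonzero entries of $\beta_0$ equal $s^{-1/2}$, and $Y=c_0X\T\beta_0+\varepsilon$ with $\varepsilon\sim\cN(0,1)$. Thus $\kappa=\lambda_{\min}=\xi=1$, and (\ref{size}) reads $n\ge4DL(4s+2/\lambda^2)$. A solution of (\ref{LASSO}) supported in $S$ has residual $r$, so it can exist only if
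$$
T_j=\ip{r}{\XX e_j}/(n\lambda)\in[-1,1]\qquad\text{for all } j\notin S .
$$
Given $(\XX_{,S},\bY)$, the $T_j$ are i.i.d.\ centered Gaussian variables with variance $V=D\|r\|_2^2/(n\lambda)^2$.

\begin{example}[The term $(p-s)^{-1}$ cannot be replaced by $p^{-1}$]
Take $D=c_0=1$, $p-s=\lceil p^{1/5}\rceil$, $n=p^2$ and $\lambda^2=9L/n$. Condition (\ref{size}) holds for large $p$. The norm $\|r\|_2$ is at least the distance from $w$ to the column span of $\XX_{,S}$, whose square is $\chi^2_{n-s}$. So $V\ge0.95/(9L)$ with probability tending to one. A single $|T_j|$ then exceeds $1$ with probability at least $\exp\{-(1+o(1))9L/1.9\}=p^{-18/19-o(1)}$. This is not $O(p^{-1}+n^{-1}+e^{-\Omega(s)})$.
\end{example}

\begin{example}[Condition (\ref{size}) alone does not suffice]
Let $s\to\infty$ through multiples of $25$. Take $n=26s/25$, $p=2s$, $D=1/(24L)$ and $\lambda=s^{-1/2}$, so that (\ref{size}) holds. Let $c_0$ be a large positive constant, and let $G=\XX_{,S}\T\XX_{,S}/n$. With probability tending to one, $\|w\|_2^2\le2n$ and, by Lemma \ref{lem:DS}, $G^{-1}$ has operator norm at most an absolute constant $C$.

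The optimality conditions for $\check\beta$ say that $\XX_{,S}\T r/n=\lambda z$, where $z\in[-1,1]^s$ and $z_j=1$ whenever $\check\beta_j>0$. Hence $h=G^{-1}(\XX_{,S}\T w/n-\lambda z)$ satisfies $\|h\|_2\le C':=\sqrt{2C}+C$. If $z_j\ne1$ then $|h_j|\ge c_0\lambda$, and so $\|\lambda z-\beta_0\|_2\le2C'/c_0$. Projecting $r$ onto the column span of $\XX_{,S}$ gives
$$
\|r\|_2/\sqrt n\ge\|G^{-1/2}\lambda z\|_2\ge\|G^{-1/2}\beta_0\|_2-2\sqrt C\,C'/c_0 .
$$
Now $\beta_0\T G^{-1}\beta_0$ is distributed as $n/\chi^2_{n-s+1}$, which tends to $26$ in probability. For $c_0$ large enough, therefore, $\|r\|_2^2\ge25n$ and $V\ge625/(624L)>1/L$ with probability tending to one. There are $e^L$ inactive coordinates, so $\max_{j\notin S}|T_j|>1$, and support inclusion fails, with probability tending to one.
\end{example}

\begin{thebibliography}{99}

\bibitem[Bellec(2022)]{bellec}
Bellec, P.~C. (2022). Observable adjustments in single-index models for regularized M-estimators. arXiv:2204.06990.

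\bibitem[Bellec and Zhang(2022)]{BZ}
Bellec, P.~C. and Zhang, C.-H. (2022). De-biasing the Lasso with degrees-of-freedom adjustment. \emph{Bernoulli} 28. arXiv:1902.08885.

\bibitem[Brillinger(1982)]{brillinger}
Brillinger, D.~R. (1982). A generalized linear model with ``Gaussian'' regressor variables. In \emph{A Festschrift for Erich L. Lehmann}, 97--114. Wadsworth.

\bibitem[Davidson and Szarek(2001)]{DS}
Davidson, K.~R. and Szarek, S.~J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I, 317--366. North-Holland.

\bibitem[Dossal et~al.(2012)]{dossal}
Dossal, C., Chabanol, M.-L., Peyr\'e, G. and Fadili, J. (2012). Sharp support recovery from noisy random measurements by $\ell_1$-minimization. \emph{Applied and Computational Harmonic Analysis} 33. arXiv:1101.1577.

\bibitem[El~Karoui(2018)]{elkaroui}
El Karoui, N. (2018). On the impact of predictor geometry on the performance on high-dimensional ridge-regularized generalized robust regression estimators. \emph{Probability Theory and Related Fields} 170, 95--175.

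\bibitem[Han and Shen(2023)]{HS}
Han, Q. and Shen, Y. (2023). Universality of regularized regression estimators in high dimensions. \emph{Annals of Statistics} 51. arXiv:2206.07936.

\bibitem[Javanmard and Montanari(2018)]{JM}
Javanmard, A. and Montanari, A. (2018). Debiasing the Lasso: optimal sample size for Gaussian designs. \emph{Annals of Statistics} 46. arXiv:1508.02757.

\bibitem[Li and Duan(1989)]{liduan}
Li, K.-C. and Duan, N. (1989). Regression analysis under link violation. \emph{Annals of Statistics} 17, 1009--1052.

\bibitem[Neykov et~al.(2016)]{NLC}
Neykov, M., Liu, J.~S. and Cai, T. (2016). $L_1$-regularized least squares for support recovery of high dimensional single index models with Gaussian designs. \emph{Journal of Machine Learning Research} 17(87), 1--37. Our comparisons refer to arXiv:1511.08102.

\bibitem[Plan and Vershynin(2016)]{PV}
Plan, Y. and Vershynin, R. (2016). The generalized Lasso with non-linear observations. \emph{IEEE Transactions on Information Theory} 62. arXiv:1502.04071.

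\bibitem[Thrampoulidis et~al.(2015)]{TAH}
Thrampoulidis, C., Abbasi, E. and Hassibi, B. (2015). The LASSO with non-linear measurements is equivalent to one with linear measurements. arXiv:1506.02181.

\bibitem[Tibshirani(1996)]{tibshirani}
Tibshirani, R. (1996). Regression shrinkage and selection via the lasso. \emph{Journal of the Royal Statistical Society, Series B} 58, 267--288.

\bibitem[Wainwright(2009)]{wainwright}
Wainwright, M.~J. (2009). Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). \emph{IEEE Transactions on Information Theory} 55, 2183--2202.

\bibitem[Xu et~al.(2026)]{xu}
Xu, J., Jia, Y., Chen, Y. and Chen, X. (2026). Finite-smoothing efficiency and inference in single-index models. arXiv:2611.22384.

\end{thebibliography}

\end{document}
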